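\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Money as Minimal Complexity: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Every connected directed graph on $m$ commodities defines an exchange
mechanism, with a time complexity $\tau$ and a price complexity $\pi$. Dubey,
Sahi and Shubik proved that for $m>3$ the minimal mechanisms are those of the
star, the cycle and the complete graph. It follows that the star, whose center
serves as money, is the sole minimizer of any given positive combination of
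$\tau$ and $\pi$ once $m$ is large.

We give a short, self-contained proof. An offer affects the exchange rate
between two commodities whenever the two ends of its edge lead to those
commodities by disjoint paths. From this one sees directly that $\pi\geq5$ as
soon as two vertices have more than one outgoing edge, and the theorem follows.
The classification of all graphs with $\pi\leq4$ is not needed, but we recover
it as well.

\textbf{JEL Classification}: C70, D44, D82.

\textbf{Keywords: }exchange mechanism, minimal complexity, money, random walk.

\section{Introduction}

Why trade should pass through a single medium of exchange is an old question.
Many answers rest on the incentives of traders who face search or transaction
costs (see, \textit{e.g.}, \cite{KW} and \cite{Starr}). Dubey, Sahi and Shubik
\cite{DSS} gave an answer that refers only to the mechanism of trade. They work
with the $G$-mechanisms of \cite{DS}, one for each connected graph $G$ of
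trading opportunities. These include the trading posts of \cite{SS}, where $G$
is a star, and the windows model of \cite{SY}, where $G$ is complete. They rank
mechanisms by how long an exchange takes and by how much must be known to
compute its terms, and show that with many commodities the star comes first.
This result is also a key step in their companion paper \cite{DSS2}.

The only earlier proof known to us is that of \cite{DSS}.\footnote{We refer
throughout to the arXiv version. That paper also characterizes $G$-mechanisms
by four axioms. This is a separate result, which we neither use nor reprove.}
It writes prices as sums over spanning trees, and shows that price complexity
cannot rise under passage to a suitably defined minor. Augmenting paths, the
circuit rank and a count of \textquotedblleft covered\textquotedblright%
\ vertices then reduce the problem to graphs with at most four vertices, which
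are examined in turn. The outcome is a classification of the graphs of price
complexity at most $4$, whose diameters are finally compared.

The proof below needs no tree formula, no minors, no induction and no list of
small graphs. It has three steps.

\begin{enumerate}
\item The offer on an edge $kl$ affects the ratio $p_{i}/p_{j}$ if there are
disjoint paths from $k$ to $i$ and from $l$ to $j$ (Lemma \ref{paths}).

\item If two vertices each have more than one outgoing edge, then the shortest
paths between them exhibit a ratio that is affected by at least five offers
(Proposition \ref{branch}).

\item If at most one vertex has more than one outgoing edge, and the diameter
is at most $2$, then the graph is the star (Lemma \ref{star}).
\end{enumerate}

The first step draws on familiar ideas. Prices are, up to a change of units,
the stationary measure of a random walk. Comparing two stationary measures by
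testing against the solution of a Poisson equation is standard in the
perturbation theory of Markov chains (see \cite{Schweitzer}). The use of
weighted harmonic functions to detect disjoint paths is the \textquotedblleft
rubber band\textquotedblright\ method of Linial, Lov\'{a}sz and Wigderson
\cite{LLW}, which Cheriyan and Reif \cite{CR} extended to directed graphs.
Fiedler and Mochizuki \cite{FM} describe by pairs of paths the response of
fluxes to rates in monomolecular reaction networks. Closest to our setting,
Comte and Grosof \cite{CG} show that a ratio of two stationary probabilities
has a certain simple product form exactly when the two states have no
\textquotedblleft joint ancestor\textquotedblright; the \emph{forks} of Section
\ref{influential} are joint ancestors of a special kind. We therefore claim
little novelty for Lemma \ref{paths} as a fact about Markov chains. Our
contribution is its combination with the second step, which replaces the
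structure theory of \cite{DSS}.

\section{The Emergence of Money\label{model}}

We recall the model of \cite{DSS}. Let $G$ be a connected
graph\footnote{Graphs are directed and have no loops or repeated edges. We
write $xy\in G$ for an edge from $x$ to $y$, and call $y$ a \emph{successor} of
$x$. A \emph{path} is a sequence of distinct vertices, each a successor of the
one before; \emph{a single vertex counts as a path}. Paths are \emph{disjoint}
if they share no vertex. \emph{Connected} means that there is a path from every
vertex to every other.} on the commodities $1,\ldots,m$, where $m\geq2$. A
\emph{state} $b$ assigns to each edge $xy$ a weight $b_{xy}>0$, the aggregate
amount of $x$ offered for $y$; we put $b_{xy}=0$ if $xy\notin G$. Prices are
given by the positive solution $p=p(b)$, unique up to a scalar, of the
\emph{value conservation} equations\footnote{These say that the numbers
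$p_{x}\sum_{y}b_{xy}$ form a stationary measure for the random walk of Section
\ref{influential}. A finite irreducible Markov chain has such a measure, which
is positive and unique up to a scalar \cite[Section 1.7]{Norris}.}
\begin{equation}
\sum\nolimits_{x}p_{x}b_{xy}=p_{y}\sum\nolimits_{z}b_{yz}\quad\text{for all
}y. \label{value}
\end{equation}
The mechanism $M_{G}$ pays $p_{x}/p_{y}$ units of $y$ for each unit of $x$
offered on the edge $xy$. The set of all these mechanisms, taken up to
relabeling of commodities, is denoted $\mathfrak{M}(m)$.

The \emph{time complexity} $\tau(G)$ of $M_{G}$ is the diameter of $G$, that
is, the largest number of edges in a shortest path. For $i\neq j$, an edge is
\emph{influential for} $\{i,j\}$ if $p_{i}/p_{j}$ takes different values at
some two states that differ only on that edge. The order of $i$ and $j$ is
immaterial here. Let $\pi_{ij}$ be the number of such edges. The \emph{price
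complexity} of $M_{G}$ is
\[
\pi(G)=\max_{i\neq j}\pi_{ij}.
\]
We say that $G$ \emph{beats} $H$ if $\tau(G)\leq\tau(H)$ and $\pi(G)\leq\pi
(H)$, with at least one inequality strict. This relation is transitive. A
mechanism in $\mathfrak{M}(m)$ is \emph{minimal} if no connected graph on $m$
vertices beats its graph.

The \emph{star} has the edges $im$ and $mi$ for $i<m$, the \emph{cycle} has the
edges $12,23,\ldots,m1$, and the \emph{complete} graph has all $m(m-1)$ edges.
The following are Theorems 1 and 2 of \cite{DSS}.

\begin{theorem}
\label{emergence}Let $m>3$. A mechanism in $\mathfrak{M}(m)$ is minimal if and
only if its graph is the star, the cycle or the complete graph. For these
graphs we have
\[
\begin{tabular}{|c|c|c|c|}
\hline
& Star & Cycle & Complete\\ \hline
$\pi$ & $4$ & $2$ & $m(m-1)$\\ \hline
$\tau$ & $2$ & $m-1$ & $1$\\ \hline
\end{tabular}
\]
\end{theorem}

\begin{theorem}
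\label{uniqueness}Fix $\lambda,\mu>0$. For all sufficiently large $m$, the
minimum of $\lambda\pi+\mu\tau$ over $\mathfrak{M}(m)$ is attained by the star
mechanism and by no other.
\end{theorem}

\section{Proofs}

Throughout, $G$ is a connected graph.

\subsection{Influential edges\label{influential}}

\begin{lemma}
\label{paths}Let $kl\in G$. If there are disjoint paths $P$ from $k$ to $i$ and
$Q$ from $l$ to $j$, then $kl$ is influential for $\{i,j\}$.
\end{lemma}

\begin{proof}
Given a state $b$, consider the random walk that steps from $x$ to $y$ with
probability proportional to $b_{xy}$. Let $u_{x}$ be the probability that the
walk started at $x$ visits $i$ before $j$, so that $u_{i}=1$ and $u_{j}=0$. Put
\[
D_{x}=\sum\nolimits_{y}b_{xy}(u_{y}-u_{x}).
\]
Conditioning on the first step gives $D_{x}=0$ for $x\neq i,j$.

Give weight $1$ to the edges of $P$ and $Q$, and weight $\varepsilon$ to all
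other edges. As $\varepsilon\rightarrow0$, with probability tending to $1$ the
walk from $k$ follows $P$ and the walk from $l$ follows $Q$. Since $j\notin P$
and $i\notin Q$, we get $u_{k}\rightarrow1$ and $u_{l}\rightarrow0$. So we may
fix a state $b$, and with it $u$ and $D$, such that $u_{k}\neq u_{l}$.

Now let $c$ be the state obtained from $b$ by adding $t\geq0$ to $b_{kl}$, and
let $p=p(c)$. Multiplying the equations (\ref{value}) for $c$ by $u_{y}$ and
summing over $y$, we obtain
\[
0=\sum\nolimits_{x,y}p_{x}c_{xy}(u_{y}-u_{x})=p_{i}D_{i}+p_{j}D_{j}
+t\,p_{k}(u_{l}-u_{k}),
\]
that is,
\begin{equation}
\frac{p_{i}}{p_{j}}\,D_{i}+D_{j}=t\,\frac{p_{k}}{p_{j}}\,(u_{k}-u_{l}).
\label{key}
\end{equation}
The right side is zero for $t=0$ and nonzero for $t=1$. The left side depends
on $t$ only through $p_{i}/p_{j}$, so this ratio must change.
\end{proof}

Call a vertex $s\neq i,j$ a \emph{fork} for $\{i,j\}$ if there are paths from
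$s$ to $i$ and from $s$ to $j$ that have only $s$ in common.

\begin{corollary}
\label{forks}The following edges are influential for $\{i,j\}$:

\begin{enumerate}
\item the first edge of any path from $i$ to $j$, or from $j$ to $i$;

\item the first edges of any two paths that exhibit a fork for $\{i,j\}$.
\end{enumerate}

\noindent In particular, at least one influential edge leaves each of $i$ and
$j$, and at least two leave each fork.
\end{corollary}

\begin{proof}
By symmetry it suffices to treat the first edge $kl$ of a path that ends at
$j$. Apply Lemma \ref{paths}, taking for $Q$ the rest of that path. For $P$
take the single vertex $i$ in the first case, and the path from the fork to $i$
in the second.
\end{proof}

\subsection{Branching vertices}

A vertex is \emph{branching} if it has at least two successors. A connected
graph with no branching vertex is a cycle.

\begin{proposition}
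\label{branch}If $G$ has a branching vertex then $\pi(G)\geq4$. If it has more
than one then $\pi(G)\geq5$.
\end{proposition}

\begin{proof}
A vertex with two successors $x,y$ is a fork for $\{x,y\}$, so $\pi_{xy}\geq4$
by Corollary \ref{forks}.

Now let $s\neq t$ be branching vertices. Let $P$ be a shortest path from $s$ to
$t$, and $Q$ a shortest path from $t$ to $s$. Being shortest, $P$ contains just
one successor of $s$, so $s$ has a successor $x\notin P$. Likewise $t$ has a
successor $z\notin Q$. Note that neither $x$ nor $z$ is $s$ or $t$.

Suppose $x\neq z$. Following $P$ and then the edge $tz$, we get from $s$ to $z$
without meeting $x$. Since also $sx\in G$, the vertex $s$ is a fork for
$\{x,z\}$. By symmetry so is $t$, and Corollary \ref{forks} gives
$\pi_{xz}\geq6$.

Suppose $x=z$. Then $Q$ and the edge $tx$ make $t$ a fork for $\{s,x\}$.
Moreover there are two paths from $s$ to $x$ with different first edges, namely
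the edge $sx$, and $P$ followed by $tx$. By Corollary \ref{forks}, two edges
influential for $\{s,x\}$ leave $t$, two leave $s$, and one leaves $x$. Hence
$\pi_{sx}\geq5$.
\end{proof}

\begin{lemma}
\label{star}Let $m>3$. If $\tau(G)\leq2$ and $G$ has at most one branching
vertex, then $G$ is the star.
\end{lemma}

\begin{proof}
Let $x$ be any non-branching vertex, with successor $s$. The remaining
$m-2\geq2$ vertices lie within two steps of $x$, so they are all successors of
$s$. Thus $s$ is the branching vertex of $G$, and every other vertex has $s$ as
its only successor. By connectedness each of them is in turn a successor of
$s$.
\end{proof}

\section{Proof of Theorems \ref{emergence} and \ref{uniqueness}}

\begin{proof}[Proof of Theorem \ref{emergence}]
We first verify the table, in which the diameters are clear. For the cycle,
(\ref{value}) says that $p_{i}b_{i,i+1}$ is the same for all $i$ (indices
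modulo $m$), so $\pi=2$. For the star, (\ref{value}) gives $p_{i}/p_{m}
=b_{mi}/b_{im}$ for $i<m$, so $\pi=4$. For the complete graph, take any edge
$kl$ and any pair $\{i,j\}$, named so that $k\neq j$ and $l\neq i$. The sets
$\{k,i\}$ and $\{l,j\}$ are disjoint and carry paths, with at most one edge
each, from $k$ to $i$ and from $l$ to $j$. By Lemma \ref{paths} every edge is
influential, so $\pi=m(m-1)$.

Let $G$ be any connected graph other than these three. It is not complete, so
$\tau(G)\geq2$. It is not a cycle, so $\pi(G)\geq4$ by Proposition
\ref{branch}. If both were equalities, then $G$ would have only one branching
vertex by the same proposition, and would be the star by Lemma \ref{star}.
Therefore the star beats $G$, and $M_{G}$ is not minimal.

Since $m>3$, the table shows that none of the three graphs beats another. Nor
does any other graph beat one of them, for then the star would do so by
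transitivity. So all three are minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniqueness}]
For $m>3$ any minimizer of $\lambda\pi+\mu\tau$ is minimal, and hence appears
in the table. The star has the value $4\lambda+2\mu$, while the values
$2\lambda+(m-1)\mu$ and $m(m-1)\lambda+\mu$ of its two rivals tend to infinity
with $m$.
\end{proof}

\section{Graphs with Complexity $\leq4$}

The proof of the main theorems is now complete. We add that the same tools give
the classification of \cite[Section 4.1]{DSS}. A \emph{rose} is a union of two
or more cycles that pass through one vertex and are otherwise disjoint. A
\emph{chorded cycle} is a cycle together with a path that joins two distinct
vertices of it, and shares no edge and no further vertex with it.

\begin{theorem}
Let $G$ be a connected graph on $m\geq2$ vertices. Then $\pi(G)=2$ if $G$ is a
cycle, $\pi(G)=4$ if $G$ is a rose or a chorded cycle, and $\pi(G)\geq5$
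otherwise.
\end{theorem}

\begin{proof}
Cycles were treated above. Roses and chorded cycles have exactly one branching
vertex, so by Proposition \ref{branch} we may assume that $G$ has exactly one,
say $s$, and then $\pi(G)\geq4$. Let $y_{1},\ldots,y_{d}$ be the successors of
$s$. From any other vertex the way forward is forced, and by connectedness it
leads to $s$. So each edge $sy_{r}$ lies on a unique cycle $C_{r}$, the graph
$G$ is the union of these cycles, and two of them that meet away from $s$ stay
together until they return to $s$. Thus $G$ is a rose if no two meet away from
$s$, and a chorded cycle if two do and $d=2$.

For $x\neq s$, let $b_{x}$ be the weight of the edge leaving $x$. Sending the
value $b_{sy_{r}}$ around each $C_{r}$ shows that (\ref{value}) is solved by
\[
p_{s}=1,\qquad p_{x}=\frac{1}{b_{x}}\sum_{r:\,x\in C_{r}}b_{sy_{r}}.
\]
For a rose each sum has one term, and for a chorded cycle $d=2$. In both cases
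a price ratio involves at most two edges leaving $s$ and at most two others, so
$\pi(G)=4$.

In the remaining case $d\geq3$, and there are two paths $P,Q$ from $s$ with
different first edges and the same endpoint. Choose them of least total length,
and call the endpoint $x$. Let $y$ be a successor of $s$ that is the second
vertex of neither path. If $y$ lay on $P$, then the edge $sy$ and the part of
$P$ up to $y$ would be a pair of the same kind. This pair would be shorter,
because either $y\neq x$, or $y=x$ and $Q$ has at least two edges. So $y\notin
P$, and likewise $y\notin Q$. Hence each of $P$ and $Q$, paired with $sy$, makes
$s$ a fork for $\{x,y\}$. By Corollary \ref{forks}, three influential edges
leave $s$ and one leaves each of $x$ and $y$, so $\pi_{xy}\geq5$.
\end{proof}

\end{document}
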